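\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Smooth monomial Togliatti systems of cubics: a short proof]
{A short proof of the classification of smooth monomial Togliatti systems of cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Micha{\l}ek and Mir\'o-Roig proved that the smooth minimal monomial Togliatti
systems of cubics in $k[x_0,\dots,x_n]$ correspond to the partitions of $n+1$
into parts of size at most $n-1$, as Mezzetti, Mir\'o-Roig and Ottaviani had
conjectured. We give a short and self-contained proof of their theorem,
including the sharp bound on the number of generators. The partition is found
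by counting the generators of the monoid at a vertex of the associated
polytope. No enumeration of polytopes and no computer calculation is needed.
\end{abstract}

\maketitle

\section{Introduction}

A projective variety satisfies a Laplace equation of order $2$ when its second
osculating space at a general point is smaller than expected. The classical
example is due to Togliatti \cite{T1}, \cite{T2}. It is the smooth surface in
$\PP^5$ parametrized by the six monomials $x_i^2x_j$ with $0\le i\ne j\le 2$.
The other four cubic monomials generate the ideal
$(x_0^3,x_1^3,x_2^3,x_0x_1x_2)$, which fails the weak Lefschetz property
\cite{BK}. Mezzetti, Mir\'o-Roig and Ottaviani \cite{MMO} showed that these two
facts are an instance of a general equivalence. The ideals to which it applies
are called \emph{Togliatti systems}.

\vskip 2mm
The same authors classified the smooth minimal monomial Togliatti systems of
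cubics in four variables. Correcting a conjecture of Ilardi \cite{I}, they
proposed a list for $n+1$ variables, indexed by partitions of $n+1$
\cite[Remark 6.2]{MMO}. Micha{\l}ek and Mir\'o-Roig \cite[Theorem 3.4]{MMR}
proved that this list is complete. Later papers such as \cite{MM} and \cite{MS}
quote the result from there, and we know of no other proof. The argument of
\cite{MMR} first studies the lattice spanned by the set $P$ of cubic monomials
outside the ideal. It then shows that the relation $x_i^2x_j\notin P$ is
symmetric, by a long case analysis of cycles in a directed graph, and finally
that it is transitive. Both of the last two steps use computations with
Polymake.

\vskip 2mm
The purpose of this note is to give a simpler proof. Like \cite{MMR}, we obtain
the partition from the relation $x_i^2x_j\notin P$, but we get symmetry and
transitivity together from one count. By smoothness, the monoid attached to a
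vertex $x_i^2x_j$ of $P$ has at most $n$ irreducible elements. The square of
each variable divides a monomial of $P$, and factoring these monomials already
produces $n$ irreducible elements. So we know all of them, and the block of the
partition that contains $i$ can be read off. The lattice spanned by $P$ never
has to be determined.

\vskip 2mm
Section 2 contains the definitions and translates the hypotheses into
statements about exponent vectors. The criteria used there are known, and we
include their short proofs. In Section 3 we describe the examples, state the
classification (Theorem \ref{main}) and prove it. The count is carried out in
Proposition \ref{count}, after two lemmas.

\vskip 2mm\noindent{\bf Notation.}
The field $k$ is algebraically closed of characteristic zero, and
$R=k[x_0,\dots,x_n]$. The monomials $x_i^3$ are called \emph{cubes}. We identify
a cubic monomial $m$ with its exponent vector $(t_0(m),\dots,t_n(m))$, a point
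of the affine space $H=\{t_0+\dots+t_n=3\}\subset k^{n+1}$. A \emph{quadric} is
a nonzero polynomial function on $H$ of degree at most $2$.

\section{Definitions and preliminary results}

Let $S$ be a set of cubic monomials containing all the cubes, so that the ideal
$I=(S)$ is artinian. Let $P$ be the set of the remaining cubic monomials. It
spans the degree $3$ part of the inverse system of $I$. We write
$X_P\subset\PP^{|P|-1}$ for the closure of the image of the rational map defined
on $\PP^n$ by $P$.

\vskip 2mm\noindent
{\bf A. The Weak Lefschetz Property and Laplace Equations.}
The ideal $I$ \emph{fails the weak Lefschetz property (WLP) in degree $2$} if
$\times L:(R/I)_2\to(R/I)_3$ does not have maximal rank for a general linear
form $L$. We consider this condition in the range
\begin{equation}\label{size}
|S|\le\binom{n+2}{3},\qquad\text{that is,}\qquad |P|\ge\binom{n+2}{2}=\dim R_2,
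\end{equation}
where it means that $\times L$ is not injective. Since $|S|\ge n+1$, the
inequality \eqref{size} forces $n\ge2$.

\begin{defn}
The set $S$ (or $P$) is a \emph{monomial Togliatti system of cubics} if
\eqref{size} holds and $I$ fails the WLP in degree $2$. It is \emph{smooth} if
$X_P$ is smooth. It is \emph{minimal} if no set $S\setminus\{m\}$, with $m\in S$,
is a monomial Togliatti system.
\end{defn}

By \cite[Theorem 3.2]{MMO}, in the range \eqref{size} the ideal $I$ fails the
WLP in degree $2$ if and only if $X_P$ satisfies a Laplace equation of order
$2$. We will work only with the algebraic condition, in the following form. It
goes back to Perkinson \cite[Proposition 1.1]{P}; see also
\cite[Proposition 3.4]{MM}.

\begin{prop}\label{quadric}
Every quadric can be written uniquely as
\[
Q=\sum_i c_i\,t_i(t_i-1)+\sum_{i<j}c_{ij}\,t_it_j .
\]
If \eqref{size} holds, then $S$ is a Togliatti system if and only if some
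quadric vanishes on $P$.
\end{prop}

\begin{proof}
Put $c_{ji}=c_{ij}$. For $Q$ of this form and distinct $i,j,l$ we have
\begin{equation}\label{values}
Q(x_i^3)=6c_i,\quad Q(x_i^2x_j)=2(c_i+c_{ij}),\quad
Q(x_ix_jx_l)=c_{ij}+c_{il}+c_{jl}.
\end{equation}
Up to the factors $6$ and $2$, these are the coefficients of $LF$, where
$L=x_0+\dots+x_n$ and $F=\sum c_ix_i^2+\sum_{i<j}c_{ij}x_ix_j$. Hence the linear
map $F\mapsto Q$, from $R_2$ to the polynomial functions of degree at most $2$
on $H$, is injective. Both spaces have dimension $\binom{n+2}{2}$, so it is
bijective. Moreover, $LF\in I$ if and only if $Q$ vanishes on $P$. Finally, a
general linear form is taken to $L$ by rescaling the variables, and rescaling
preserves $I$ (cf.\ \cite[Proposition 2.2]{MMN}).
\end{proof}

\begin{lem}\label{minimal}
Let $S$ be a minimal monomial Togliatti system of cubics and let $Q$ be a
quadric vanishing on $P$. Then:
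\begin{enumerate}
\item $P$ consists of all cubic monomials, other than cubes, at which $Q$
vanishes;
\item every quadric vanishing on $P$ is a scalar multiple of $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $Q(m)=0$ and $m\in S$ is not a cube, then $S\setminus\{m\}$ is a
Togliatti system by Proposition \ref{quadric}, contrary to minimality.

(2) Some $m\in S$ is not a cube. Otherwise \eqref{values} would give
$c_i=-c_{ij}=c_j$ for all $i\ne j$ and then $0=Q(x_0x_1x_2)=-3c_0$, so that
$Q=0$. If two linearly independent quadrics vanished on $P$, a nonzero linear
combination of them would vanish at $m$ as well, contradicting (1).
\end{proof}

Part (1) is contained in \cite[Proposition 3.4]{MM}. Part (2) says that $X_P$
satisfies only one Laplace equation of order $2$; see \cite[Section 4]{AAG} for
a discussion of this property in arbitrary degree.

\vskip 2mm\noindent
{\bf B. Smoothness.}
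A monomial $v\in P$ is a \emph{vertex} if there is an affine function $\delta$
with integer coefficients such that $\delta(v)=0$ and $\delta>0$ on
$P\setminus\{v\}$. A \emph{factorization} of $m\in P$ at $v$ is an identity of
Laurent monomials
\[
\frac mv=\frac{w_1}{v}\cdots\frac{w_r}{v},\qquad
w_1,\dots,w_r\in P\setminus\{v\},\quad r\ge0,
\]
with repetitions allowed. For every affine function $f$ on $H$ with $f(v)=0$,
it gives
\begin{equation}\label{additive}
f(m)=f(w_1)+\dots+f(w_r).
\end{equation}
We call $m\in P\setminus\{v\}$ an \emph{atom} at $v$ if it has no factorization
with $r\ge2$. By induction on $\delta(m)$, every $m\in P$ has a factorization
into atoms.

From the smoothness criterion \cite[Chapter 5, Corollary 3.2]{GKZ} we need only
the following easy part.

\begin{lem}\label{smooth}
If $X_P$ is smooth and $v$ is a vertex, then the exponent vectors of the
fractions $w/v$, for $w$ an atom at $v$, are linearly independent. In
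particular, there are at most $n$ atoms at $v$.
\end{lem}

\begin{proof}
Let $\Gamma_v$ be the monoid generated by the fractions $m/v$ with $m\in P$. The
affine chart of $X_P$ where the coordinate $v$ is nonzero is
$\Spec k[\Gamma_v]$. Its dimension is the rank of the group generated by
$\Gamma_v$, which is the rank of the vectors in the statement. The set
$\Gamma_v\setminus\{1\}$ spans a maximal ideal $\mathfrak m$, and the fractions
$w/v$, for $w$ an atom, form a basis of $\mathfrak m/\mathfrak m^2$. By
smoothness, the number of our vectors equals their rank. This is at most $n$,
because their coordinates add up to zero.
\end{proof}

\section{The Main Theorem}

We begin with the examples of \cite[Remark 6.2]{MMO} and
\cite[Example 3.3]{MMR}.

\begin{ex}\label{partition}
Let $\Pi$ be a partition of the set $\{0,\dots,n\}$ into blocks $A_1,\dots,A_s$
of sizes $a_1\ge\dots\ge a_s\ge1$. Let $P_\Pi$ be the set of cubic monomials
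whose variables come from exactly two blocks. Its complement $S_\Pi$ generates
the ideal
\[
\sum_{\lambda=1}^s(x_i\mid i\in A_\lambda)^3
+(x_ix_jx_l\mid i,j,l\text{ lie in three different blocks}).
\]
Let $Q_\Pi$ be the quadric with $c_i=1$ for all $i$, with $c_{ij}=2$ if $i$ and
$j$ are in the same block, and with $c_{ij}=-1$ otherwise. By \eqref{values},
its value at a cubic monomial is $6$, $0$ or $-3$ according as the variables
come from one, two or three blocks. So the cubic monomials at which $Q_\Pi$
vanishes are exactly those of $P_\Pi$.

Since $(a+1)(n+1-a)=2n+(a-1)(n-1-a)$, we have
\begin{equation}\label{card}
\begin{split}
|P_\Pi|&=\sum_\lambda\binom{a_\lambda+1}{2}(n+1-a_\lambda)\\
&=n(n+1)+\frac12\sum_\lambda a_\lambda(a_\lambda-1)(n-1-a_\lambda).
\end{split}
\end{equation}
If $a_1\le n-1$, then $S_\Pi$ is a smooth minimal monomial Togliatti system
(see Remark \ref{converse}).
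\end{ex}

\begin{thm}[Micha{\l}ek and Mir\'o-Roig]\label{main}
Let $S$ be a smooth minimal monomial Togliatti system of cubics, with inverse
system $P$. Then $(P,S)=(P_\Pi,S_\Pi)$ for a partition $\Pi$ whose blocks have
size at most $n-1$. Furthermore $|S|\le\binom{n+1}{3}+n+1$, with equality
exactly for the following block sizes:
\begin{enumerate}
\item $n+1=(n-1)+1+1$,
\item $n+1=1+1+\dots+1$,
\item $4=2+2$.
\end{enumerate}
\end{thm}

Until the end of the proof, $S$ and $P$ satisfy the hypotheses of the theorem.
The first lemma excludes two explicit systems, both of which are also excluded
in the course of the proof in \cite{MMR}. The second restricts the atoms at a
vertex $x_i^2x_j$ enough for us to count them.

\begin{lem}\label{exponents}
For every index $i$ and every $e\in\{1,2\}$ there is an $m\in P$ with
$t_i(m)=e$.
\end{lem}

\begin{proof}
Suppose not. We may assume $i=0$, and we put $c=3-e$. The quadric $t_0(t_0-c)$
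vanishes on $P$. By Lemma \ref{minimal}(1), $P$ consists of all cubic monomials
with $t_0\in\{0,c\}$, other than cubes. If $n=2$, then $|P|=6-c<6$, contrary to
\eqref{size}.

Let $n\ge3$ and put $\delta=t_2+\dots+t_n$. The only element of $P$ with
$\delta=0$ is $v=x_0^cx_1^{3-c}$, so $v$ is a vertex. The monomials
\[
x_1^2x_j,\qquad x_0^cx_1^{2-c}x_j\qquad(2\le j\le n)
\]
belong to $P$ and have $\delta=1$, so they are atoms at $v$ by
\eqref{additive}. There are $2(n-1)>n$ of them, contradicting Lemma
\ref{smooth}.
\end{proof}

\begin{lem}\label{divisible}
If $v=x_i^2x_j\in P$, then $v$ is a vertex and every atom at $v$ is divisible by
$x_i$.
\end{lem}

\begin{proof}
Say $v=x_0^2x_1$. As $t_0\le2$ on $P$, the function
$\delta=(2-t_0)+(3-t_0-t_1)$ shows that $v$ is a vertex. For any factorization
of $m\in P$ at $v$, formula \eqref{additive} gives
\begin{equation}\label{height}
2-t_0(m)=\sum_{\nu=1}^r\bigl(2-t_0(w_\nu)\bigr),
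\end{equation}
and all the summands are nonnegative.

Suppose that $w$ is an atom with $t_0(w)=0$. By Lemma \ref{smooth} there is an
affine function $\ell$ on $H$ that equals $1$ at $w$ and vanishes at $v$ and at
all other atoms. By \eqref{additive}, $\ell(m)$ is the number of times $w$
occurs in a factorization of $m\in P$ into atoms. Each occurrence contributes
$2$ to \eqref{height}. Hence either $\ell(m)=0$, or $\ell(m)=1$ and $t_0(m)=0$.
Thus both quadrics
\[
\ell(\ell-1)\qquad\text{and}\qquad\ell\,t_0
\]
vanish on $P$. They are proportional by Lemma \ref{minimal}(2), so $t_0$ is a
scalar multiple of $\ell-1$. Evaluating at $v$, we get $t_0=2-2\ell$. Then $t_0$
never takes the value $1$ on $P$, contradicting Lemma \ref{exponents}.
\end{proof}

For each index $i$ put
\[
A(i)=\{j\mid x_i^2x_j\notin P\}.
\]
This set contains $i$, and it is a proper subset of $\{0,\dots,n\}$ by Lemma
\ref{exponents}.

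\begin{prop}\label{count}
For every index $i$ the following hold.
\begin{enumerate}
\item Every monomial of $P$ has degree at most $2$ in the variables $x_j$,
$j\in A(i)$.
\item If $j\in A(i)$ and $j\ne i$, then $x_ix_jx_l\in P$ for some
$l\notin A(i)$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $i=0$ and $v=x_0^2x_1\in P$. Put $A=A(0)$ and
$K=A\setminus\{0\}$, and note that $1\notin A$. All atoms are taken at $v$.

The elements of $P\setminus\{v\}$ with $t_0=2$ are the $n-|A|$ monomials
$x_0^2x_l$ with $l\notin A$, $l\ne1$. Each of them is an atom. Indeed, by
\eqref{height} a factorization of it involves only fractions $x_{l'}/x_1$ with
$l'\ne1$, and the exponent of $x_1$ shows that $r=1$. Let $W$ be the set of all
other atoms. By Lemmas \ref{smooth} and \ref{divisible},
\[
|W|\le|A|,\qquad\text{and}\qquad t_0(w)=1\ \text{ for all }w\in W.
\]

For a monomial $m$, let $\overline m$ be the result of setting $x_l=1$ for all
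$l\notin K$. The elements of $P$ with $t_0=2$, including $v$, become $1$, while
$\deg\overline w\le2$ for $w\in W$. Apply this substitution to a factorization
of $m\in P$ into atoms. By \eqref{height} we obtain
\begin{equation}\label{key}
\overline m=\overline w_1\cdots\overline w_h,\qquad\text{where }h=2-t_0(m)
\text{ and }w_1,\dots,w_h\in W.
\end{equation}

By Lemma \ref{exponents}, the square of each variable divides some $m\in P$. We
apply \eqref{key} to these monomials.
\begin{itemize}
\item Let $x_1^2$ divide $m$. Then $\deg\overline m\le1-t_0(m)<h$, so one of the
factors in \eqref{key} equals $1$.
\item Let $x_j^2$ divide $m$, with $j\in K$. Then one of the factors in
\eqref{key} equals $x_j$ or $x_j^2$. Otherwise there would be two factors
divisible by $x_j$, each of degree $2$, whereas $\deg\overline m\le3$.
\end{itemize}
We have found $1+|K|=|A|$ distinct monomials of the form $\overline w$ with
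$w\in W$. Since $|W|\le|A|$, there are no others:
\[
\{\overline w\mid w\in W\}=\{1\}\cup\{x_j^{e_j}\mid j\in K\},
\qquad e_j\in\{1,2\}.
\]
If $e_j=2$, then by \eqref{key} the exponent of $x_j$ is even in every monomial
of $P$, contradicting Lemma \ref{exponents}. So $e_j=1$ for all $j\in K$.

Now \eqref{key} gives $\deg\overline m+t_0(m)\le2$ for all $m\in P$, which is
(1). The atom $w\in W$ with $\overline w=x_j$ has the form $x_0x_jx_l$ with
$l\notin A$, which is (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $j\in A(i)$. By Proposition \ref{count}(1) we have $x_j^2x_l\notin P$ for all
$l\in A(i)$, that is, $A(i)\subset A(j)$. In particular $i\in A(j)$, and
exchanging $i$ and $j$ gives $A(i)=A(j)$. Therefore the sets $A(i)$ are the
blocks of a partition $\Pi$. They are proper subsets, so there are at least two
blocks.

Let $Q$ be a quadric vanishing on $P$, written as in Proposition \ref{quadric}.
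We compute its coefficients from \eqref{values}, in the same way as in
\cite[Example 3.3]{MMR}. If $i$ and $j$ lie in different blocks, then $x_i^2x_j$
and $x_j^2x_i$ belong to $P$, so $c_i=-c_{ij}=c_j$. As there are at least two
blocks, all the $c_i$ have the same value $c$. If $i\ne j$ lie in the same
block, Proposition \ref{count}(2) gives an $l$ outside this block with
$c_{ij}=-c_{il}-c_{jl}=2c$. Hence $Q=c\,Q_\Pi$ with $c\ne0$, and $P=P_\Pi$ by
Lemma \ref{minimal}(1).

The block sizes $(n,1)$ would give $|P|=\binom{n+1}{2}+n=\binom{n+2}{2}-1$,
contrary to \eqref{size}. So every block has size at most $n-1$.

There are $\binom{n+1}{3}+n(n+1)+(n+1)$ cubic monomials in all, and
\eqref{card} yields
\[
|S|=\binom{n+1}{3}+n+1
-\frac12\sum_\lambda a_\lambda(a_\lambda-1)(n-1-a_\lambda).
\]
Every term of the sum is nonnegative, which proves the bound. Equality holds if
and only if each $a_\lambda$ is $1$ or $n-1$. This means that either all parts
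equal $1$, or $a_1=n-1$ and the other parts, which add up to $2$, are $1+1$ or
the single part $2=n-1$. These are the three cases listed.
\end{proof}

\begin{rem}\label{converse}
For completeness we check the known converse \cite{MMO}, \cite{MMR}, which was
not used above. Suppose that $a_1\le n-1$. Then $n\ge2$, and
$|P_\Pi|\ge n(n+1)\ge\binom{n+2}{2}$ by \eqref{card}. Since $Q_\Pi$ vanishes on
$P_\Pi$, the set $S_\Pi$ is a Togliatti system. The computation of coefficients
just made shows that every quadric vanishing on $P_\Pi$ is a multiple of
$Q_\Pi$, which has no zero on $S_\Pi$. So $S_\Pi$ is minimal.

Every squarefree element of $P_\Pi$ has the form $x_ix_lx_j$ with $i$ and $l$ in
the same block, and its square is $(x_i^2x_j)(x_l^2x_j)$. Hence the charts
$\Spec k[\Gamma_v]$ with $v=x_i^2x_j\in P_\Pi$ cover $X_{P_\Pi}$. Fix such a $v$
and let $A$ be the block containing $i$. The $n$ algebraically independent
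fractions
\[
x_l/x_i\ \ (l\in A,\ l\ne i),\qquad x_l/x_j\ \ (l\notin A,\ l\ne j),\qquad
x_j/x_i
\]
lie in $\Gamma_v$. They generate it, because any $m\in P_\Pi$ has degree
$e\le2$ in the variables of $A$, and
\[
\frac mv=\frac{m}{x_i^ex_j^{3-e}}\Bigl(\frac{x_j}{x_i}\Bigr)^{2-e}.
\]
Thus each chart is an affine space, and $X_{P_\Pi}$ is smooth.
\end{rem}

The count in Proposition \ref{count} depends on the degree being $3$. For what
is known about monomial Togliatti systems of higher degree we refer to
\cite{MM} and \cite{MS}.

\end{document}
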